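\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\dimH}{\dim_{\rm Haus}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}

\title{On Hausdorff dimension in inhomogeneous Diophantine approximation
with a fixed target over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_v$ be a completion of a global function field $K$. For a target
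$\theta\in K_v^m$, we study the set of $m\times n$ matrices that are
$\epsilon$-badly approximable for $\theta$. We prove that its Hausdorff
codimension has exact order $\epsilon$, uniformly in $\theta$. This answers a
question of Kim, Lim and Paulin. For small $\epsilon$ we also prove that the
dimension is exactly the same for all irrational targets, with no Diophantine
condition, and we compute it to first order in $\epsilon$. Every rational
target gives a strictly larger dimension once $\epsilon$ is small enough.
\end{abstract}

\section{Introduction}

A real $m\times n$ matrix $A$ is $\epsilon$-bad for a target $b\in\mathbb R^m$ if
\[
\liminf_{x\in\mathbb Z^n,\ \|x\|\to\infty}\|x\|^n\langle Ax-b\rangle^m\ge\epsilon ,
\]
where $\langle\cdot\rangle$ is the distance to $\mathbb Z^m$. There are two
dimension problems, according to which of $A$ and $b$ is fixed. For a fixed
matrix, see \cite{LSS,BKLR,KKL} and the recent work \cite{KN}.

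For a fixed target, the matrices that are $\epsilon$-bad for some $\epsilon>0$
form a set of full dimension \cite{ET}. When $b=0$ and $\epsilon$ is fixed, the
codimension is asymptotically proportional to $\epsilon$. This is due to
Hensley \cite{Hen} for $m=n=1$, after Kurzweil \cite{Kur}, and to Simmons
\cite{Sim} in general. For arbitrary $b$, Kim, Kim and Lim \cite{KKL} bounded
the codimension from below by a power of $\epsilon$. See \cite{Inf} for the
case $\epsilon=\infty$.

Over global function fields, Kim, Lim and Paulin \cite{KLP} treated the problem
with a fixed matrix, extending work of Bugeaud and Zhang \cite{BZ}. They asked
for a dimension drop with an explicit bound when the target is fixed. In this
paper we give a bound of optimal order, and we describe how the dimension
depends on the target.

\medskip
Let $K$ be a global function field of genus $g_K$ with field of constants
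$\mathbb F_q$, of any characteristic. Let $v$ be a place of $K$, with completion
$K_v$, valuation ring $\cO_v$, uniformizer $\pi_v$ and residue field of order
$q_v$. Let $|x|=q_v^{-v(x)}$, and let $R_v$ be the ring of elements of $K$ with
no pole outside $v$. We use the sup norm on vectors and matrices, and
$\langle\cdot\rangle$ now denotes the distance to $R_v^m$. For $\theta\in K_v^m$
and $\epsilon>0$, let
\[
\Bad^\theta(\epsilon)=\Big\{A\in\cM_{m,n}(K_v):
\liminf_{x\in R_v^n,\ \|x\|\to\infty}\|x\|^n\langle Ax-\theta\rangle^m\ge\epsilon\Big\}.
\]
We call $\theta$ \emph{rational} if $\theta\in K^m$, and \emph{irrational}
otherwise.

\begin{theo}\label{thm:order}
There exist $\epsilon_0,c,C>0$, depending only on $K,v,m,n$, such that for all
$\theta\in K_v^m$ and $0<\epsilon\le\epsilon_0$,
\[
mn-C\epsilon\ \le\ \dimH\Bad^\theta(\epsilon)\ \le\ mn-c\,\epsilon .
\]
In particular, $\sup_\theta\dimH\Bad^\theta(\epsilon)<mn$ for every $\epsilon>0$.
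\end{theo}

Our main result is that the dimension does not see the Diophantine type of an
irrational target.

\begin{theo}\label{thm:main}
There exist $\epsilon_0,c>0$ and a function $\delta$ on $(0,\epsilon_0]$,
depending only on $K,v,m,n$, with the following properties.
\begin{enumerate}
\item For every irrational $\theta$ and every $\epsilon\le\epsilon_0$, we have
\[
\dimH\Bad^\theta(\epsilon)=\delta(\epsilon).
\]
Moreover, $\theta'\mapsto\dimH\Bad^{\theta'}(\epsilon)$ is continuous at $\theta$.
\item For every rational $\theta$, we have
$\dimH\Bad^\theta(\epsilon)>\delta(\epsilon)$ for all $\epsilon$ small enough in
terms of $\theta$.
\item Let $e=\gcd(m,n)$. As $\epsilon\to0$ in $q_v^{e\mathbb Z}$,
\[
\delta(\epsilon)=mn-
\frac{e\,(1-q_v^{-m})(1-q_v^{-n})}{(m+n)\,(q_v^{e}-1)\,q^{(g_K-1)(m+n)}\,\ln q_v}
\;\epsilon+O(\epsilon^{1+c}).
\]
\end{enumerate}
\end{theo}

The restriction on $\epsilon$ in (3) loses nothing, since the nonzero values of
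$\|x\|^n\langle Ax-\theta\rangle^m$ lie in $q_v^{e\mathbb Z}$. For example, let
$R_v=\mathbb F_q[Z]$, $m=n=1$ and $\epsilon=q^{-k}$. For every irrational target
the codimension is asymptotic to $(q-1)\epsilon/(2\ln q)$. For $\theta=0$,
continued fractions show that the dimension $s$ satisfies
$\sum_{j=1}^k(q-1)q^{j(1-2s)}=1$, so the codimension is asymptotically $q$ times
smaller.

We do not treat the weighted distances of \cite{KLP}, and we do not know whether
Theorem \ref{thm:main} (1) holds for $\epsilon>\epsilon_0$.

\medskip
Let us describe the proof. By Dani's correspondence, $\Bad^\theta(\epsilon)$
consists of the matrices whose diagonal orbit in the space of grids eventually
avoids a small hole. Avoidance is governed by an averaging operator $L$ which
kills the orbits entering the hole. As in the theory of open systems \cite{KL},
$L$ has a simple leading eigenvalue $\lambda$ on $L^2$. We will see that
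\[
\delta(\epsilon)=mn+\frac{\log_{q_v}\lambda}{m+n}.
\]
The difficulty is that the grids attached to one irrational target form a null
set, so $L^2$ information says nothing about them directly.

We overcome this by an effective equidistribution theorem, applied to the error
term $|L^{t+1}1-\lambda L^t1|$. Over the reals, such theorems are due to
Str\"ombergsson \cite{Str} and W.~Kim \cite{Kim}. We give a short proof in every
characteristic. Like the arguments of \cite{BFLM,LMW}, it first spreads out a
point mass and then applies an $L^2$ estimate. The equidistribution fails near
the cusp and near rational grids. A contraction inequality in the style of
\cite{EMM} shows that the surviving orbits spend little time there.

Section \ref{sec:back} contains the background material. Section \ref{sec:equi}
proves the equidistribution theorem, and Section \ref{sec:rate} studies the
eigenvalue $\lambda$. Section \ref{sec:dim} computes the dimension.

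\section{Background material}\label{sec:back}

We write $d=m+n$ and $Q=q_v$. The letters $c,C$ denote positive constants that may
change from line to line. These constants, and all implied constants, depend only
on $K,v,m,n$ unless stated otherwise.

\subsection{The space of grids}

We refer to \cite[\S2.1, \S5.1]{KLP} for the basic facts. The ring $R_v$ is
discrete and cocompact in $K_v$, and its nonzero elements have absolute value at
least $1$. We normalize Haar measure by $\vol(\cO_v^d)=1$. Then $R_v^d$ has
covolume $V=q^{(g_K-1)d}$.

Let $G_0=\SL_d(K_v)$ and $\Gamma_0=\SL_d(R_v)$. Let $\cX=G_0/\Gamma_0$ be the
space of lattices $gR_v^d$. Let $\cY$ be the space of grids $g(R_v^d+\beta)$, where
$g\in G_0$ and $\beta\in\mathbb T=K_v^d/R_v^d$. Both spaces carry Haar probability
measures, $\mu_\cX$ and $\mu_\cY$. We view functions on $\cX$ as functions on
$\cY$. For $\ell\in R_v$ and a grid $y=\Lambda+z$, put $\ell y=\Lambda+\ell z$.
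This operation commutes with $G_0$.

For $\theta\in K_v^m$, let $y_\theta=R_v^d-(\theta,0)$, and put
\[
\cZ_\theta=\cY\ \text{ if $\theta$ is irrational},\qquad
\cZ_\theta=G_0\,y_\theta\ \text{ if $\theta$ is rational}.
\]
In the second case $\cZ_\theta$ is the quotient of $G_0$ by a congruence subgroup
of $\Gamma_0$. In particular $\cZ_0=\cX$. The letter $\cZ$ denotes any of these
spaces, and $\mu_\cZ$ its Haar probability measure, which projects to $\mu_\cX$.

We will use Siegel's mean value formula \cite[Ch.~III]{Weil}: for every Borel set
$B\subset K_v^d-\{0\}$,
\begin{equation}\label{eq:siegel}
\int_\cX\card(x\cap B)\,d\mu_\cX(x)=V^{-1}\vol(B).
\end{equation}

\subsection{An averaging operator}

Let
\[
a=\begin{pmatrix}\pi_v^{-n}I_m&0\\0&\pi_v^mI_n\end{pmatrix},\quad
u_A=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix},\quad
J=\{j\in\SL_d(\cO_v):j\equiv I_d \bmod \pi_v^d\},
\]
and let $\cB=\cM_{m,n}(\pi_v^d\cO_v)$. We give $J$ and $\cB$ their Haar probability
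measures. Note that $au_{\pi_v^dA}=u_Aa$.

The group $\SL_d(\cO_v)$ acts transitively on the unit sphere and preserves
volume, and $J$ has finite index in it. Hence, for $z\neq0$, $t>0$ and any set $I$
of $i<d$ coordinates,
\begin{equation}\label{eq:angle}
\text{the measure of }\{j\in J:\|(jz)_I\|\le t\|z\|\}\text{ is at most }Ct^i .
\end{equation}

For a $J$-invariant function $f$ on $\cY$, define the $J$-invariant function
\[
Pf(y)=\int_Jf(ajy)\,dj .
\]
Let $J^-$ be the subgroup of block lower triangular matrices in $J$. Every $j\in J$
is uniquely of the form $j^-u_A$ with $j^-\in J^-$ and $A\in\cB$, and Haar measure
is the product measure in these coordinates. Since $aJ^-a^{-1}\subset J$, we have
\[
\int_Jf(a^Njy)\,dj=\int_\cB f(a^Nu_Ay)\,dA\qquad(N\ge0).
\]
Replacing $A$ by $A+\pi_v^dA'$ and averaging over $A'\in\cB$, we obtain by induction
\begin{equation}\label{eq:markov}
\int_\cB\prod_{i=1}^Nf_i(a^iu_Ay)\,dA=P\big(f_1P(f_2\cdots Pf_N)\big)(y)
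\end{equation}
for all nonnegative $J$-invariant $f_1,\dots,f_N$. In particular,
$P^Nf(y)=\int_Jf(a^Njy)\,dj$.

The next lemma is standard. We recall the argument of \cite[Ch.~V]{HT} to make
clear that it holds in every characteristic.

\begin{lemm}\label{lem:gap}
There exists $\tau\in(0,1)$ such that for every $\cZ$, every $J$-invariant
$f\in L^2(\cZ)$ and every $N\ge0$,
\[
\Big\|P^Nf-\int f\,d\mu_\cZ\Big\|_2\le C\tau^N\|f\|_2 .
\]
\end{lemm}

\begin{proof}
It suffices to bound $|\langle a^Nf,f'\rangle|$ by $C\tau^N$ for $J$-invariant unit
vectors $f,f'$ of mean zero.

Suppose first that $f,f'$ lie in a unitary representation on which a group
$U\simeq K_v^p$, $p\ge2$, acts without nonzero invariant vectors. Suppose that $a$
normalizes $U$ and acts on it diagonally, with two eigenvalues of ratio $\pi_v^d$.
Suppose also that a subgroup of $J$ normalizes $U$ and acts on it as the principal
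congruence subgroup of level $\pi_v^d$ of $\SL_p(\cO_v)$.

Let $E$ be the spectral measure of $U$. Write the characters of $U$ as
$(\xi',\xi'')$, in such a way that $a$ multiplies $\|\xi'\|/\|\xi''\|$ by $Q^d$.
With $t=Q^{-dN/2}$, put
\[
S=\{\|\xi'\|\le t\|\xi''\|\},\qquad S'=\{\|\xi''\|\le t\|\xi'\|\}.
\]
Then $a^N$ maps the complement of $S$ into $S'$. By $J$-invariance and
\eqref{eq:angle} in dimension $p$, both $\|E(S)f\|^2$ and $\|E(S')f'\|^2$ are at most
$Ct$. Hence $|\langle a^Nf,f'\rangle|\le Ct^{1/2}$.

This applies to the orthogonal complement of $L^2(\cX)$ in $L^2(\cY)$, with $U$ the
group of translations. It remains to treat the mean zero functions on congruence
quotients of $G_0$.

If $d\ge3$, choose an index $i_0$ in a block of $a$ of size at least $2$. Let $U$
be the group of unipotent matrices which differ from $I_d$ only in column $i_0$. It
has no invariant vector by the Howe--Moore theorem \cite{HM}, so the argument above
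applies. If $d=2$, the representation is tempered by Drinfeld's theorem \cite{Dri}.
The bound then follows from the estimate of \cite{CHH} for matrix coefficients of
tempered representations.
\end{proof}

For $g\in G_0$, put $|g|=\max\{\|g\|,\|g^{-1}\|\}$. The \emph{height} of $x\in\cX$ is
\[
h(x)=\min\{|g|:x=gR_v^d\}.
\]
It is $\SL_d(\cO_v)$-invariant, and the nonzero vectors of $x$ have norm at least
$1/h(x)$.

An element $j$ of the stabilizer $J_x$ with $\|j-I_d\|<h(x)^{-2}$ is trivial. Hence
\begin{equation}\label{eq:stab}
\card J_x\le Ch(x)^{2d^2},\qquad \mu_\cX(Jx)\ge c\,h(x)^{-2d^2}.
\end{equation}
Together with Lemma \ref{lem:gap}, this gives, for every $J$-invariant
$f:\cX\to[0,1]$,
\begin{equation}\label{eq:equiX}
\Big|P^Nf(x)-\int f\,d\mu_\cX\Big|\le C\tau^Nh(x)^{d^2}.
\end{equation}
The function $P^N\one_{\{h=1\}}$ vanishes where $h>Q^{dN}$. So Lemma \ref{lem:gap}
also gives
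\begin{equation}\label{eq:cusp}
\mu_\cX(h>H)\le CH^{-c}\qquad(H>0).
\end{equation}

We fix $\sigma\in(0,1)$ such that $h^\sigma\in L^2(\cX)$, and we put
\[
\varphi(y)=\Big(\min_{z\in y}\|z\|\Big)^{-\sigma}\in(0,\infty],\qquad
\varphi_\ell(y)=\varphi(\ell y).
\]

\subsection{Dani correspondence}

Let $0<\epsilon\le1$ and $r=\epsilon^{1/d}$. Define
\[
D=\{(u,w)\in K_v^m\times K_v^n:\ Q^{-m}r<\|w\|\le r,\ \ \|u\|^m\|w\|^n<\epsilon\},
\]
and define the \emph{hole} by $\Omega=\{y\in\cY:y\cap D\ne\emptyset\}$.

For a given $w$, the condition on $u$ defines an open ball centered at $0$, with
radius in $[r,Q^nr)$. Hence $\vol(D)\asymp\epsilon$, and the points of $D$ have norm
in $(Q^{-m}r,Q^nr)$. Also, $D$ is invariant under translation by vectors of norm at
most $Q^{-m}r$. It follows that $D$ and $\Omega$ are $J$-invariant. The sets $a^kD$,
$k\in\mathbb Z$, partition the set $\{(u,w):w\ne0,\ \|u\|^m\|w\|^n<\epsilon\}$.

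The points of $u_Ay_\theta$ are the vectors $(p+Ax-\theta,x)$ with
$(p,x)\in R_v^m\times R_v^n$. The values of $\|x\|^n\langle Ax-\theta\rangle^m$
accumulate at no positive number. Therefore
\[
A\in\Bad^\theta(\epsilon)\iff a^ku_Ay_\theta\notin\Omega\ \text{ for all large }k.
\]

On $J$-invariant functions, define
\[
Lf=P(\one_{\cY-\Omega}\,f).
\]
By \eqref{eq:markov}, $L^N1(y)$ is the measure of the set of $A\in\cB$ such that
$a^iu_Ay\notin\Omega$ for $1\le i\le N$. For $\lambda\ge1/2$, put
\[
\Delta(\lambda)=mn+\frac1d\log_Q\lambda .
\]

\begin{lemm}\label{lem:dim}
Let $\theta\in K_v^m$ and $\lambda\ge1/2$.
\begin{enumerate}
\item If $\sup_N\lambda^{-N}L^N1(y)<\infty$ for every $y\in G_0y_\theta$, then
$\dimH\Bad^\theta(\epsilon)\le\Delta(\lambda)$.
\item Let $\cK\subset\cY$ be a $J$-invariant Borel set. Suppose that
$P^k\one_\cK(y_\theta)>0$ for some $k$, and that $L^N\one_\cK\ge\lambda^N$ on $\cK$
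for some $N\ge1$. Then $\dimH\Bad^\theta(\epsilon)\ge\Delta(\lambda)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Consider a ball $A_0+\pi_v^{dk}\cB$, and put $y=a^ku_{A_0}y_\theta$. For
$A=A_0+\pi_v^{dk}A'$ we have $a^{k+i}u_Ay_\theta=a^iu_{A'}y$. For $i\le N$, the
$J$-orbit of this point depends only on $A'$ modulo $\pi_v^{dN}\cB$. This subgroup has
index $Q^{dmnN}$ in $\cB$.

(1) The matrices in the ball whose orbit avoids $\Omega$ after time $k$ are covered
by $Q^{dmnN}L^N1(y)$ balls of radius at most $Q^{-dN}$, for every $N$. So they form a
set of dimension at most $\Delta(\lambda)$. Countably many such sets cover
$\Bad^\theta(\epsilon)$.

(2) Call the ball \emph{good} if $y\in\cK$. A good ball exists. Each good ball
contains at least $(\lambda Q^{dmn})^N$ disjoint good balls, smaller by the factor
$Q^{-dN}$, whose orbits avoid $\Omega$ at the times $k+1,\dots,k+N$. Iterating gives a
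Cantor subset of $\Bad^\theta(\epsilon)$. Since the distance is ultrametric, the mass
distribution principle shows that its dimension is at least $\Delta(\lambda)$.
\end{proof}

\section{Effective equidistribution in the space of grids}\label{sec:equi}

\begin{prop}\label{prop:equi}
There exist positive integers $\kappa,\kappa_1$ with the following property. Let
$T\ge1$ be an integer and $H=Q^T$. Put
\[
\cL_T=\{\ell\in R_v:0<|\ell|\le H^{\kappa_1}\},\qquad
W_T=h^\sigma+H^{-\kappa_1}\sum_{\ell\in\cL_T}\varphi_\ell .
\]
Let $f:\cY\to[0,1]$ be a Borel function which is invariant under $J$ and under
translation by vectors of norm at most $1/H$. Then for every $y\in\cY$,
\[
\Big|P^{\kappa T}f(y)-\int f\,d\mu_\cY\Big|\le CH^{-c}\,W_T(y).
\]
\end{prop}

Fix $T$ and $f$. Let $\bar f$ be the average of $f$ along the fibers of
$\cY\to\cX$, and let $f_0=f-\bar f$. We first show that, on each fiber of height at
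most $H$, the function $P^Nf_0$ is small outside a few tiny balls. The number of these
balls does not grow with $N$.

\begin{lemm}\label{lem:few}
There exists $\kappa_0>0$ such that the following holds. Let $N\ge0$, let
$g\in G_0$ with $|g|\le H$, and let $\eta=H^{-2}Q^{-nN}$. Then the function
$F(\beta)=P^Nf_0\big(g(R_v^d+\beta)\big)$ on $\mathbb T$ satisfies $|F|\le C/H$
outside a union of at most $CH^{\kappa_0}$ closed balls of radius $\eta$.
\end{lemm}

\begin{proof}
Fix a character $\psi$ of $K_v$ which is trivial on $\cO_v$ but not on
$\pi_v^{-1}\cO_v$. The characters of $\mathbb T$ are the maps
$\beta\mapsto\psi(\xi\cdot\beta)$, where $\xi$ ranges over a discrete subgroup of
$K_v^d$. For every $t>0$, at most $Ct^d$ of these $\xi$ satisfy $0<\|\xi\|\le t$.

For $j\in J$, consider the function $\beta\mapsto f_0(a^Njg(R_v^d+\beta))$. It is
bounded by $1$ and has mean zero. It is invariant under translation by every $z$
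with $\|a^Njgz\|\le1/H$. So its Fourier coefficient at $\xi$ vanishes unless
$\xi\neq0$ and
\[
\|a^{-N}\;{}^tj^{-1}\;{}^tg^{-1}\xi\|\le H .
\]
This inequality forces $\|\xi\|\le1/\eta$. It also forces the last $n$ coordinates of
${}^tj^{-1}\,{}^tg^{-1}\xi$ to be at most $HQ^{-mN}$ in absolute value. Averaging over
$j$ and using \eqref{eq:angle}, we get
\[
|\widehat F(\xi)|\le C\big(H^2Q^{-mN}/\|\xi\|\big)^n
\quad\text{for }0<\|\xi\|\le1/\eta,
\]
and $\widehat F(\xi)=0$ for all other $\xi$.

Let $t=Q^{nN}H^{-2n-1}$. Write $F=F_1+F_2$, where $F_1$ collects the frequencies with
$\|\xi\|\le t$. Then
\[
\|F_1\|_\infty\le CH^{2n}Q^{-mnN}t^m\le C/H .
\]
The function $F_2$ has at most $C\eta^{-d}$ nonzero coefficients, each of modulus at
most $C(H^{2n+3}Q^{-dN})^n$. Since $Q^{-ndN}=H^{2d}\eta^d$, Parseval's formula gives
\[
\|F_2\|_2^2\le CH^{2n(2n+3)+4d}\,\eta^d .
\]
Now $F_2$ is constant on balls of radius $\eta$, and these have measure
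$V^{-1}\eta^d$. So $|F_2|>1/H$ on at most $CH^{\kappa_0}$ of them, where
$\kappa_0=2n(2n+3)+4d+2$.
\end{proof}

We next show that, starting far from the rational grids, one is unlikely to land in
any given tiny ball.

\begin{lemm}\label{lem:spread}
Let $y=g(R_v^d+\beta)$ and $g'\in G_0$, with $|g|,|g'|\le H$. Let $N\ge0$ and
$M=H^2Q^{dN}$. Let $B\subset\mathbb T$ be a closed ball of radius $\eta$. Suppose that
no grid $\ell y$ with $0<|\ell|\le M^d$ has a point of norm at most $HM^d\eta$. Then
the set of $j\in J$ such that
\[
a^Njy\in\{j'g'(R_v^d+\beta'):j'\in J,\ \beta'\in B\}
\]
has measure at most $CH^{2d^2}Q^{-N}$.
\end{lemm}

\begin{proof}
For $\gamma\in\Gamma_0$, put
\[
E_\gamma=\{j\in J:a^Njg\in Jg'\gamma\},\qquad
E'_\gamma=\{j'\in J:j'g'\gamma\in a^NJg\}.
\]
These sets are either both empty, or cosets of $J\cap a^{-N}Ja^N$ and
$J\cap a^NJa^{-N}$ respectively. So they have the same measure. Let $\Sigma$ be the
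set of $\gamma$ with $E_\gamma\ne\emptyset$ and $\gamma\beta\in B$. The set to be
estimated is $\bigcup_{\gamma\in\Sigma}E_\gamma$. We may assume that $\Sigma$ contains
some $\gamma_0$.

Let $\gamma\in\Sigma$. Then $\|\gamma-\gamma_0\|\le M$, and $(\gamma-\gamma_0)\beta$
is within $\eta$ of $R_v^d$. Suppose that the rows of all the matrices
$\gamma-\gamma_0$ span $K^d$. Choose $d$ independent rows and let $\ell$ be their
determinant, so that $0<|\ell|\le M^d$. Multiplying by the adjugate matrix shows that
$\ell\beta$ is within $M^{d-1}\eta$ of $R_v^d$. This contradicts the hypothesis.

Hence there exists $z\in K^d-\{0\}$ with $\gamma z=\gamma_0z$ for all
$\gamma\in\Sigma$. Put $z_1=gz$ and $z_2=g'\gamma_0z$. For $\gamma\in\Sigma$,
$j\in E_\gamma$ and $j'\in E'_\gamma$, we have
\[
\|a^Njz_1\|=\|z_2\|,\qquad\|a^{-N}j'z_2\|=\|z_1\|.
\]

If $\|z_2\|\le\|z_1\|$, then the first coordinate of $jz_1$ has absolute value at most
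$Q^{-N}\|z_1\|$. By \eqref{eq:angle}, $\bigcup_{\gamma\in\Sigma}E_\gamma$ has measure
at most $CQ^{-N}$.

Otherwise, the same argument applied to the last coordinate of $j'z_2$ shows that
$\bigcup_{\gamma\in\Sigma}E'_\gamma$ has measure at most $CQ^{-N}$. If $E'_\gamma$
meets $E'_{\gamma'}$, then $\gamma^{-1}\gamma'\in g^{-1}Jg$. By \eqref{eq:stab}, each
$j'$ therefore lies in at most $CH^{2d^2}$ of the sets $E'_\gamma$. So the sum over
$\Sigma$ of the measures of the $E'_\gamma$, and hence of the $E_\gamma$, is at most
$CH^{2d^2}Q^{-N}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equi}]
Choose an integer $k_1\ge\kappa_0+4d^2+1$ such that $\tau^{k_1}\le Q^{-d^2-1}$. Put
$\kappa_1=d(2+dk_1)$. Then choose an integer $k_2>\kappa_1+(\kappa_1+1)/\sigma$, and
put $\kappa=k_1+k_2$.

Taking $c\le\sigma$, we may assume that $h(y)\le H$ and that
$\varphi_\ell(y)\le H^{\kappa_1+1}$ for all $\ell\in\cL_T$. Indeed, otherwise
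$W_T(y)\ge H^\sigma$ and there is nothing to prove.

By \eqref{eq:equiX}, we have $|P^{\kappa T}\bar f(y)-\int f\,d\mu_\cY|\le C/H$. Since
$W_T\ge1$, it remains to bound
\[
P^{\kappa T}f_0(y)=\int_J(P^{k_2T}f_0)(a^{k_1T}jy)\,dj
\]
by $CH^{-c}$ in absolute value. The integrand is bounded by $1$. By \eqref{eq:equiX}
and \eqref{eq:cusp}, the set of $j$ with $h(a^{k_1T}jy)>H$ has measure at most
$CH^{-c}$.

By \eqref{eq:stab}, the set $\{h\le H\}\subset\cX$ is a union of at most $CH^{2d^2}$
orbits $Jg'R_v^d$ with $|g'|\le H$. For each of them, Lemma \ref{lem:few} with
$N=k_2T$ gives at most $CH^{\kappa_0}$ exceptional balls of radius
$\eta=H^{-2-nk_2}$. Lemma \ref{lem:spread} applies to each ball with $N=k_1T$, because
$M^d=H^{\kappa_1}$ and $HM^d\eta<H^{-(\kappa_1+1)/\sigma}$. So the set of $j$ for which
$a^{k_1T}jy$ lies over an exceptional ball has measure at most
\[
CH^{2d^2}\cdot H^{\kappa_0}\cdot H^{2d^2-k_1}\le C/H .
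\]
For all remaining $j$, the integrand is at most $C/H$ in absolute value.
\end{proof}

\section{The escape rate}\label{sec:rate}

\subsection{The measure of the hole}

The measure $B\mapsto\int\card(y\cap B)\,d\mu_\cZ(y)$ on $K_v^d-\{0\}$ is
$G_0$-invariant. A ball centered at $0$ is a subgroup of $K_v^d$, so it contains no
more points of a grid than of the underlying lattice. Applying \eqref{eq:siegel} to
large balls, we obtain a number $c_\cZ$ such that
\begin{equation}\label{eq:siegelZ}
\int\card(y\cap B)\,d\mu_\cZ(y)=c_\cZ\vol(B),\qquad c_\cZ\le V^{-1}.
\end{equation}

\begin{lemm}\label{lem:hole}
For every $\cZ$, we have $c\,\epsilon\le\mu_\cZ(\Omega)\le C\epsilon$. Moreover,
\[
\mu_\cY(\Omega)=V^{-1}\vol(D)+O(\epsilon^{1+c}),\qquad
\mu_\cY(\Omega\cap a^{-i}\Omega)\le C\epsilon^{1+c}\quad(i\ge1).
\]
\end{lemm}

\begin{proof}
The upper bound on $\mu_\cZ(\Omega)$ follows from \eqref{eq:siegelZ}.

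For the lower bound, consider the pairs $(y,z)$ with $y\in\cZ$ and $z\in y-\{0\}$.
They carry the $G_0$-invariant measure given by $\mu_\cZ$ and counting measure. Since
$G_0$ is transitive on $K_v^d-\{0\}$, this measure disintegrates as
$\int\omega_z\,d\vol(z)$, where the measures $\omega_z$ on $\cZ$ satisfy
$\omega_{gz}=g_*\omega_z$.

Fix a power $t_0\ge Q^n$ of $Q$ which is larger than the covering radius of $R_v^d$.
Every grid of height $1$ has a point of norm $t_0$. By $\SL_d(\cO_v)$-invariance, it
follows that $\omega_{z_0}(h=1)\ge c$ whenever $\|z_0\|=t_0$.

Each $z\in D$ can be written as $gz_0$ with $\|z_0\|=t_0$ and
$\|g^{-1}\|=t_0/\|z\|$. Then $g^{-1}D$ lies in the ball of radius $Q^dt_0$. A grid of
height $1$ has at most $C$ points in this ball. Hence
$\omega_z\{y:\card(y\cap D)\le C\}\ge c$. Integrating over $z\in D$ gives
$C\mu_\cZ(\Omega)\ge c\vol(D)$.

Now let $\cZ=\cY$. In the fiber over $x$, the set $\Omega$ has measure at most
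$V^{-1}\vol(D)$, with equality when $h(x)<(Q^nr)^{-1}$. With \eqref{eq:cusp}, this
gives the formula for $\mu_\cY(\Omega)$.

Suppose that $Q^{di}\le r^{-1/2}$. A grid in $\Omega\cap a^{-i}\Omega$ has two distinct
points of norm at most $Cr^{1/2}$, so its height is at least $cr^{-1/2}$. The fiberwise
bound and \eqref{eq:cusp} then give the last estimate. For larger $i$, it follows from
the inequality
\begin{equation}\label{eq:pair}
\mu_\cZ(\Omega\cap a^{-i}\Omega)=\langle P^i\one_\Omega,\one_\Omega\rangle
\le\mu_\cZ(\Omega)^2+C\tau^i\mu_\cZ(\Omega),
\end{equation}
which holds for every $\cZ$ by Lemma \ref{lem:gap}.
\end{proof}

\subsection{The leading eigenvalue}

\begin{prop}\label{prop:spec}
There exist $\epsilon_0>0$ and $\tau_1\in(0,1)$ such that the following holds for all
$\epsilon\le\epsilon_0$ and all $\cZ$. There are a number $\lambda_\cZ\in[3/4,1]$ with
$\lambda_\cZ>\tau_1$, and a positivity preserving projection $\Pi'$ of rank one on the
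$J$-invariant part of $L^2(\cZ)$, such that
\begin{equation}\label{eq:spec}
\|L^N-\lambda_\cZ^N\,\Pi'\|\le C\tau_1^N\qquad(N\ge0).
\end{equation}
Furthermore:
\begin{enumerate}
\item $c\,\epsilon\le1-\lambda_\cZ\le C\epsilon$;
\item $1-\lambda_\cY=V^{-1}\vol(D)+O(\epsilon^{1+c})$;
\item if $\theta$ is rational, then $\lambda_{\cZ_\theta}>\lambda_\cY$ for all
$\epsilon$ small enough in terms of $\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the constants. By Lemma \ref{lem:gap}, we
may fix $M$ such that $\|P^M-\Pi\|\le1/30$ for every $\cZ$. Let $\Omega'$ be the set of
grids with a nonzero point of norm at most $Q^{dM+n}r$. A grid outside $\Omega'$ cannot
reach $\Omega$ within $M$ steps, so
\[
|(P^M-L^M)f|\le\one_{\Omega'}\,P^M|f| .
\]
Hence $\|P^M-L^M\|\le\mu_\cZ(\Omega')^{1/2}+1/30$. By \eqref{eq:siegelZ}, we have
$\mu_\cZ(\Omega')\le C\epsilon$. Thus $\|L^M-\Pi\|\le1/10$ if $\epsilon_0$ is small.

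Outside the open discs of radius $1/4$ around $0$ and $1$, the resolvent of $\Pi$ has
norm at most $4$. So the resolvent of $L^M$ has norm at most $7$ there. Let $\Pi'$ be
the spectral projection of $L^M$ for the disc around $1$. Contour integration gives
\[
\|\Pi'-\Pi\|\le7/10,\qquad\|L^{kM}(I-\Pi')\|\le C4^{-k}.
\]
In particular, $\Pi'$ has rank one and $\langle\Pi'1,1\rangle\ne0$.

The contraction $L$ commutes with $\Pi'$. It acts on the range of $\Pi'$ by a scalar
$\lambda=\lambda_\cZ$ with $3/4\le|\lambda|^M\le1$. This proves \eqref{eq:spec} with
$\tau_1=4^{-1/M}<|\lambda|$. Put
\[
s_k=\langle L^k1,1\rangle=\mu_\cZ\{y:a^iy\notin\Omega\text{ for }1\le i\le k\}.
\]
Then $s_{k+1}/s_k\to\lambda$, so $\lambda>0$. Hence $\Pi'=\lim\lambda^{-N}L^N$
preserves positivity.

Let $p=\mu_\cZ(\Omega)$, and choose $k\asymp\ln(1/\epsilon)$ with
$\tau_1^k\le\epsilon^3$. By \eqref{eq:spec}, we have
$|s_{i+1}-\lambda s_i|\le C\tau_1^i$ for all $i$. Also $1-kp\le s_k\le1$ and
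$0\le s_k-s_{k+1}\le p$. Therefore
\begin{equation}\label{eq:first}
1-\lambda=s_k-s_{k+1}+O\big(\epsilon^2\ln(1/\epsilon)\big),\qquad
s_k-s_{k+1}=\mu_\cZ\Big(\Omega-\bigcup_{i=1}^ka^i\Omega\Big).
\end{equation}
With Lemma \ref{lem:hole}, this gives (2) and the upper bound in (1).

For the lower bound in (1), let $N=\lfloor1/p\rfloor$. The number of $i\in[1,N]$ with
$a^iy\in\Omega$ has mean at least $1/2$. By \eqref{eq:pair}, its second moment is at
most $C$. The Cauchy--Schwarz inequality gives $s_N\le1-c$. On the other hand,
$s_N\ge\lambda^N(1-kp)-C\epsilon^3$. Hence $\lambda^N\le1-c/2$ if $\epsilon_0$ is
small. So $1-\lambda\ge c/(2N)$, which proves (1).

For (3), let $\cZ=\cZ_\theta$. Choose $\ell\in R_v$ with $(\ell-1)\theta\in R_v^m$ and
$|\ell|\ge Q^m$. If $y\in\cZ$ and $z\in y$, then $\ell z\in y$. If moreover
$\ell z\in D$, then $z\in a^iD$ for some $i\ge1$ which is bounded in terms of $\ell$.
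For small $\epsilon$ we have $i\le k$. So every grid in
$\Omega-\bigcup_{i=1}^ka^i\Omega$ has a point in $D$ which is not of the form $\ell z$
with $z\in y$. By \eqref{eq:siegelZ}, the mean number of such points is
\[
c_\cZ\big(\vol(D)-\vol(\ell^{-1}D)\big)\le(1-|\ell|^{-d})\,V^{-1}\vol(D).
\]
Now (3) follows from \eqref{eq:first} and (2).
\end{proof}

\section{The Hausdorff dimension of $\Bad^\theta(\epsilon)$}\label{sec:dim}

\subsection{Rational targets}

\begin{prop}\label{prop:rat}
If $\theta$ is rational and $\epsilon\le\epsilon_0$, then
$\dimH\Bad^\theta(\epsilon)=\Delta(\lambda_{\cZ_\theta})$.
\end{prop}

\begin{proof}
Write $\cZ=\cZ_\theta$ and $\lambda=\lambda_\cZ$. The space $\cZ$ is a countable union
of $J$-orbits, each of positive measure. So \eqref{eq:spec} implies that
$\lambda^{-N}L^N1(y)$ is bounded in $N$ for each $y\in\cZ$. Lemma \ref{lem:dim} (1)
gives the upper bound.

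Since $\Pi'$ has trace one, there is a $J$-orbit $\cK$ such that $\Pi'\one_\cK>0$ on
$\cK$. For every small $\eta>0$, we then have $L^N\one_\cK\ge(\lambda-\eta)^N$ on $\cK$
for large $N$. By Lemma \ref{lem:gap}, $P^k\one_\cK(y_\theta)$ tends to
$\mu_\cZ(\cK)>0$. Lemma \ref{lem:dim} (2) gives the lower bound.
\end{proof}

\subsection{Recurrence of the surviving orbits}

Fix $y\in\cY$. For a nonnegative $J$-invariant function $f$, put
\[
\nu_N(f)=L^Nf(y),\qquad m_N=\nu_N(1).
\]
Let $\|\nu_N\|$ be the supremum of $\nu_N(f)$ over the nonnegative $J$-invariant
functions $f$ \emph{on $\cX$} with $\|f\|_2\le1$. Thus
$\|\nu_0\|=\mu_\cX(Jx)^{-1/2}$, where $x$ is the lattice underlying $y$.

\begin{lemm}\label{lem:rec}
There exist $B\ge1$ and $\tau_2\in(0,1)$, independent of $\epsilon$, $y$ and
$\ell\in R_v$, such that the quantities
$\Phi_{\ell,N}=\nu_N(\varphi_\ell)+B\|\nu_N\|$ satisfy
\begin{equation}\label{eq:rec}
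\Phi_{\ell,N}\le C\tau_2^N\,\Phi_{\ell,0}+C\sum_{k=0}^{N-1}\tau_2^{N-k}m_k .
\end{equation}
The same holds when $L$ is replaced by $P$ in the definition of $\nu_N$.
\end{lemm}

\begin{proof}
Let $z$ be a shortest point of a grid $y'$. Every other point $z'$ of $y'$ satisfies
$\|z'\|\ge\|z'-z\|\ge1/h(y')$. Hence, for $M\ge1$ and $j\in J$,
\[
\varphi(a^Mjy')\le\|a^Mjz\|^{-\sigma}+\big(Q^{dM}h(y')\big)^\sigma .
\]
We have $\|a^Mjz\|\ge Q^M|(jz)_1|$. Since $\sigma<1$, \eqref{eq:angle} shows that the
first term has mean at most $CQ^{-\sigma M}\varphi(y')$. We may therefore fix $M$ and
$C_1$ such that
\[
P^M\varphi_\ell\le\tfrac14\varphi_\ell+C_1h^\sigma\quad\text{for all }\ell,
\]
and such that the constant $C\tau^M$ in Lemma \ref{lem:gap} is at most $1/4$.

For $f\ge0$ we have $\nu_{N+M}(f)\le\nu_N(P^Mf)$. It follows that
\[
\nu_{N+M}(\varphi_\ell)\le\tfrac14\nu_N(\varphi_\ell)+C_1\|h^\sigma\|_2\,\|\nu_N\|,
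\qquad\|\nu_{N+M}\|\le m_N+\tfrac14\|\nu_N\| .
\]
With $B=1+4C_1\|h^\sigma\|_2$, this gives
$\Phi_{\ell,N+M}\le\frac12\Phi_{\ell,N}+Bm_N$. We also have
$\Phi_{\ell,N+1}\le Q^d\Phi_{\ell,N}$, because $P\varphi_\ell\le Q^d\varphi_\ell$ and
$P$ is a contraction of $L^2(\cX)$. Iterating gives \eqref{eq:rec} with
$\tau_2=2^{-1/M}$. The proof for $P$ is the same.
\end{proof}

From now on, $\lambda=\lambda_\cY$. The next lemma transfers the $L^2$ estimate
\eqref{eq:spec} to the single starting point $y$.

\begin{lemm}\label{lem:key}
There exists $\tau_3\in(0,1)$, independent of $\epsilon$, with the following property.
Let $t$ be an integer which is large enough in terms of $\epsilon$, and put
$S=(\kappa d+1)t$. Then for all $y\in\cY$ and $N\ge0$,
\begin{equation}\label{eq:key}
|m_{N+S+1}-\lambda\,m_{N+S}|\le C\tau_3^t\max_{\ell\in\cL_{dt}}\Phi_{\ell,N}.
\end{equation}
\end{lemm}

\begin{proof}
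Let $f=|L^{t+1}1-\lambda L^t1|$. This function is $J$-invariant and takes values in
$[0,1]$. By \eqref{eq:spec}, we have $\int f\,d\mu_\cY\le C\tau_1^t$.

Since $\Omega$ is invariant under translations of norm at most $Q^{-m}r$, the function
$f$ is invariant under translations of norm at most $Q^{-n(t+1)-m}r$. For large $t$,
this number exceeds $Q^{-dt}$. Proposition \ref{prop:equi} with $T=dt$ therefore gives
$P^{\kappa dt}f\le C\tau_3^tW_{dt}$ for a suitable $\tau_3<1$. Hence
\[
|m_{N+S+1}-\lambda m_{N+S}|\le\nu_N(L^{\kappa dt}f)\le\nu_N(P^{\kappa dt}f)
\le C\tau_3^t\,\nu_N(W_{dt}).
\]
The result follows, because $\nu_N(h^\sigma)\le C\|\nu_N\|$ and
$\card\cL_T\le CQ^{\kappa_1T}$.
\end{proof}

\subsection{Irrational targets}

\begin{prop}\label{prop:irr}
If $\epsilon_0$ is small enough, the following holds. For every
$\epsilon\le\epsilon_0$ and every $\eta\in(0,1/8)$, there is a finite set
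$\cL\subset R_v-\{0\}$ such that
\[
\Delta(\lambda-2\eta)\le\dimH\Bad^\theta(\epsilon)\le\Delta(\lambda+\eta)
\]
whenever $\ell\theta\notin R_v^m$ for all $\ell\in\cL$.
\end{prop}

\begin{proof}
Fix $\rho\in(0,1)$ with $\rho>\tau_2$ and $\rho^{\kappa d+1}>\tau_3$. This choice does
not depend on $\epsilon$. By Proposition \ref{prop:spec} (1), we may assume that
$\lambda>\rho$. We will take $t$ large in terms of $\epsilon$ and $\eta$, using the fact
that $\tau_3^t\rho^{-S}\to0$ as $t\to\infty$.

Put $\cL=\cL_{dt}$, which contains $1$. Let $\theta$ be as in the statement. Then
$\Phi_{\ell,0}$ is finite for all $\ell\in\cL$ and all starting points
$y\in G_0y_\theta$.

\medskip\noindent\textbf{Upper bound.}
Let $y\in G_0y_\theta$, and put $C_y=\rho^{-S}+\max_{\ell\in\cL}\Phi_{\ell,0}$. We prove
by induction that $m_N\le C_y(\lambda+\eta)^N$. This is clear for $N\le S$. Suppose that
it holds up to the index $N+S$. Since $\lambda+\eta>\rho>\tau_2$, inequality
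\eqref{eq:rec} gives $\Phi_{\ell,N}\le CC_y(\lambda+\eta)^N$ for all $\ell\in\cL$. By
\eqref{eq:key},
\[
m_{N+S+1}\le(\lambda+C\tau_3^t\rho^{-S})\,C_y(\lambda+\eta)^{N+S}.
\]
For large $t$ we have $C\tau_3^t\rho^{-S}\le\eta$, which completes the induction. Lemma
\ref{lem:dim} (1) gives the upper bound.

\medskip\noindent\textbf{Lower bound, step 1: a recurrent set.}
By \eqref{eq:rec} and the equality $m_0=1$, there is a constant $B_0$, independent of
$\epsilon$ and $t$, with the following property. If $m_{k+1}\ge\rho\,m_k$ for all $k<N$,
then
\begin{equation}\label{eq:cond}
\Phi_{\ell,N}\le\big(C(\tau_2/\rho)^N\,\Phi_{\ell,0}+B_0\big)\,m_N .
\end{equation}
The same holds for $P$ in place of $L$, and in that case $m_N=1$ for all $N$.

Choose $H_0$ such that $2B_0\,\mu_\cX(h>H_0)^{1/2}\le1/8$. Define
\[
\cK=\{y\in\cY:\ h(y)\le H_0,\ \ \varphi(y)\le16B_0,\ \
\varphi_\ell(y)\le16B_0\card\cL\ \text{ for all }\ell\in\cL\}.
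\]
By Markov's inequality and the definition of $\|\nu_N\|$,
\begin{equation}\label{eq:half}
\max_{\ell\in\cL}\Phi_{\ell,N}\le2B_0\,m_N\quad\Longrightarrow\quad
\nu_N(\one_\cK)\ge m_N/2 .
\end{equation}
Indeed, each of the three conditions defining $\cK$ removes mass at most $m_N/8$.
Applying \eqref{eq:cond} and \eqref{eq:half} to $P$ and $y=y_\theta$, we get
$P^k\one_\cK(y_\theta)\ge1/2$ for large $k$.

\medskip\noindent\textbf{Step 2: a crude bound on the loss of mass.}
Let $y\in\cK$. By \eqref{eq:stab}, we have $\Phi_{1,0}\le C$, with $C$ independent of
$\epsilon$ and $t$. We claim that $m_{N+1}\ge\rho\,m_N$ for all $N$.

Suppose that this holds for all smaller indices. Then \eqref{eq:cond} gives
$\Phi_{1,N}\le Cm_N$. Since $\one_\Omega\le(Q^nr)^\sigma\varphi$, we obtain
\[
m_N-m_{N+1}=\nu_N(P\one_\Omega)\le Cr^\sigma\nu_N(\varphi)\le C\epsilon^{\sigma/d}\,m_N .
\]
This is at most $(1-\rho)m_N$ if $\epsilon_0$ is small enough, which proves the claim.
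This condition on $\epsilon_0$ does not involve $\eta$, $t$ or $\theta$.

\medskip\noindent\textbf{Step 3: the sharp bound.}
The quantity $\max_{\ell\in\cL}\Phi_{\ell,0}$ is bounded on $\cK$. By Step 2 and
\eqref{eq:cond}, there is therefore $N_0$ such that
\[
\max_{\ell\in\cL}\Phi_{\ell,N}\le2B_0\,m_N\qquad\text{for all }y\in\cK\text{ and }N\ge N_0 .
\]
Step 2 also gives $m_N\le\rho^{-S}m_{N+S}$. So for $N\ge N_0$, inequality \eqref{eq:key}
yields
\[
m_{N+S+1}\ge(\lambda-C\tau_3^t\rho^{-S})\,m_{N+S}\ge(\lambda-\eta)\,m_{N+S},
\]
provided that $t$ was chosen large enough. With \eqref{eq:half}, we conclude that on $\cK$
and for all large $N$,
\[
L^N\one_\cK\ge\tfrac12\,\rho^{N_0+S}(\lambda-\eta)^N\ge(\lambda-2\eta)^N .
\]
Lemma \ref{lem:dim} (2) gives the lower bound.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:order} and \ref{thm:main}}

Define $\delta(\epsilon)=\Delta(\lambda_\cY)$. If $\theta$ is irrational, then
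Proposition \ref{prop:irr} applies for every $\eta$. Hence
$\dimH\Bad^\theta(\epsilon)=\delta(\epsilon)$. For each $\eta$, the condition on the
target in that proposition is open, which gives the continuity at $\theta$. This proves
Theorem \ref{thm:main} (1).

Together with Proposition \ref{prop:rat}, we now have
\[
\dimH\Bad^\theta(\epsilon)=\Delta(\lambda_{\cZ_\theta})
\qquad\text{for all }\theta\in K_v^m\text{ and }\epsilon\le\epsilon_0 .
\]
So Proposition \ref{prop:spec} (1) gives the inequalities of Theorem \ref{thm:order}. The
last assertion of that theorem follows because $\Bad^\theta(\epsilon)$ decreases as
$\epsilon$ increases. Proposition \ref{prop:spec} (3) gives Theorem \ref{thm:main} (2).

Finally, Proposition \ref{prop:spec} (2) gives
\[
\delta(\epsilon)=mn-\frac{\vol(D)}{Vd\ln Q}+O(\epsilon^{1+c}).
\]
Let $\epsilon\in Q^{e\mathbb Z}$. On $D$ we have $\|w\|=Q^{-j}$, where $j$ runs over $m$
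consecutive integers. For a given $j$, the vectors $w$ fill a volume
$(1-Q^{-n})Q^{-jn}$. The vectors $u$ fill a volume $\epsilon Q^{jn-s}$, where
$s\in\{1,\dots,m\}$ is congruent to $\log_Q\epsilon+jn$ modulo $m$. As $j$ varies, $s$
takes each of the values $e,2e,\dots,m$ exactly $e$ times. Therefore
\[
\vol(D)=\frac{e\,(1-Q^{-m})(1-Q^{-n})}{Q^e-1}\;\epsilon ,
\]
which proves Theorem \ref{thm:main} (3). \qed

\end{document}
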